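\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Cap}{{\rm cap}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Tunneling with many wells]{Tunneling of continuous time Markov chains with many wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltr\'an and Landim proved that a Markov chain with a fixed number of wells tunnels according to its mean jump rates if, in each well $x$, a ratio $\eps_x$ of two capacities vanishes. We prove that for any number of wells, finite or infinite, it suffices that $\sum_x\eps_x^3$ vanishes. This holds without reversibility, on every time scale and for every Feller limit, and the exponent $3$ is optimal. We also obtain the optimal dependence on the number of wells of the error at fixed times.
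\end{abstract}

\maketitle

\section{Introduction}

A metastable Markov chain spends most of its time in a family of wells and moves among them at nearly memoryless times. Cassandro, Galves, Olivieri and Vares \cite{cgov} described this behavior through the trajectories, and Bovier, Eckhoff, Gayrard and Klein \cite{begk} through capacities. Beltr\'an and Landim \cite{bl1} formulated it as a limit theorem for the \emph{order process}, the label of the well occupied by the trace of the chain on the union of the wells.

Their criterion rests on one number $\eps_x$ for each well $x$. It is the capacity between the well and the other wells, divided by the smallest capacity between a marked point of the well and its remaining points. Theorem 2.10 of \cite{bl1} states that if every $\eps_x$ vanishes and the rescaled mean jump rates between the wells converge, then the order process converges to the Markov chain with the limiting rates. Reversibility, assumed in \cite{bl1}, was removed in \cite{bl2}.

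In both articles the number of wells is fixed. The order process then makes a tight number of jumps, and a small error at each jump is harmless. This is no longer so when the number of wells grows and the expected limit is, say, a diffusion. The number of jumps in the relevant time scale may then be arbitrarily large compared with the inverse of the ratios $\eps_x$.

We determine here how these errors add up. Call \emph{reduced chain} the Markov chain on the set of labels whose rates are the mean jump rates.

\begin{enumerate}
\item At an independent exponential time, whatever its mean and whatever the starting point, the laws of the order process and of the reduced chain differ by at most $52\,(\sum_x\eps_x^3)^{1/3}$ in total variation. For every finite family of prescribed bounds on the ratios, this is attained up to an absolute constant.

\item If $\sum_x\eps_x^3\to0$, the order process converges to a Feller process if and only if the reduced chain does. With $\kappa$ wells and ratios at most $\eps$, the theorem of Beltr\'an and Landim thus holds in the range $\kappa=o(\eps^{-3})$. It fails for $\kappa$ of order $\eps^{-3}$, even for reversible chains.

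\item At fixed times the answer is different. For reversible chains the total variation error is at most $C\eps\sqrt\kappa$, uniformly in time, and this is optimal. The bound extends to nonreversible chains if symmetric capacities are used inside the wells, and it is false otherwise.
\end{enumerate}

The theory of \cite{bl1} has been developed in several directions; see the survey \cite{l}. In \cite{bl3} the marked points are replaced by mixing conditions. Landim, Marcondes and Seo \cite{lms} showed that, for a fixed finite set of wells, metastability is equivalent to a property of the solutions of a resolvent equation. Kim and Lee \cite{kl} extended this characterization to a fixed countable set of wells, the limit being a Markov chain on that set. In these criteria the resolvent remains to be estimated. Item (1) estimates it from capacities alone, for any number of wells. Brownian and L\'evy limits of order processes have been obtained for particular models in \cite{gol,agl}.

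The exponent $3$ comes from playing two quantities against each other, the second moment of a measure on the line and its spread, the mean distance between two independent samples. This idea is due to Paterson, Peres, Thorup, Winkler and Zwick \cite{pptwz}, who used it to bound the overhang of a stack of $n$ blocks by a multiple of $n^{1/3}$. We apply it to a family of measures obtained by truncating the Green function of the reduced chain.

Section \ref{sec2} contains the statements, and Section \ref{sec3} the examples which show that they are sharp. The estimates on the resolvent are derived in Section \ref{sec4} and the theorems are proved in Section \ref{sec5}. Three general facts on Markov chains are collected in Section \ref{sec6}.

\section{Notation and Results}
\label{sec2}

Let $\{\eta_t:t\ge0\}$ be an irreducible, positive recurrent Markov chain on a countable set $E$, with jump rates $R(\eta,\zeta)$, holding rates $\lambda(\eta)$ and stationary probability measure $\mu$. As in the potential theory of \cite{bl1,bl2}, we assume that $\sum_\eta\mu(\eta)\lambda(\eta)<\infty$. We do not assume reversibility. Write $\mb P_\eta$ for the law of the chain started at $\eta$, $T_A$ for the hitting time of $A$ and $T^+_A$ for the return time. The capacity between disjoint sets is, following \cite{gl},
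\[
\Cap(A,B)\;=\;\sum_{\eta\in A}\mu(\eta)\,\lambda(\eta)\,\mb P_\eta[T_B<T_A^+]\;.
\]

Let $S$ be a finite or countable set with at least two elements, and let $\ms E^x$, $x\in S$, be disjoint nonempty subsets of $E$, the wells. Set $\ms E=\bigcup_x\ms E^x$, $\breve{\ms E}^x=\ms E\setminus\ms E^x$ and $\Delta=E\setminus\ms E$, and let $\Psi(\eta)=x$ for $\eta\in\ms E^x$. The trace $\eta^{\ms E}_t$ is obtained by stopping the clock while the chain is in $\Delta$. It is an irreducible Markov chain for which the restriction of $\mu$ is stationary \cite[Section 6.1]{bl1}. Denote its rates by $R^{\ms E}$ and its generator by $L$. The order process is $X_t=\Psi(\eta^{\ms E}_t)$.

Let $m(x)=\mu(\ms E^x)$ and, for $x\neq y$,
\[
r(x,y)\;=\;\frac1{m(x)}\sum_{\eta\in\ms E^x}\sum_{\zeta\in\ms E^y}\mu(\eta)R^{\ms E}(\eta,\zeta)\;.
\]
For reversible chains these mean rates are explicit combinations of capacities \cite[Lemma 6.8]{bl1}. The reduced chain $Y_t$ has rates $r$, generator $\bar L$ and laws $\mb Q_x$. It is irreducible and positive recurrent, and $m$ is stationary for it.

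Fix a point $\xi_x$ in each well and set
\[
c_x=\Cap(\ms E^x,\breve{\ms E}^x)=m(x)\sum_{y\ne x}r(x,y)\;,\qquad
\Cap(\xi_x)=\inf_{\eta\in\ms E^x\setminus\{\xi_x\}}\Cap(\eta,\xi_x)\;,
\]
\[
\eps_x\;=\;\frac{c_x}{\Cap(\xi_x)}\;,\qquad \|\eps\|_3\;=\;\Big(\sum_{x\in S}\eps_x^3\Big)^{1/3}.
\]
For a well with one point, $\Cap(\xi_x)=\infty$ and $\eps_x=0$.

\subsection{Exponential times}
The first result concerns a single chain and requires no further hypothesis.

\begin{theorem}
\label{t1}
Let $\tau$ be an independent exponential time of any rate $\gamma>0$. For every $x\in S$, $\eta\in\ms E^x$ and $A\subset S$,
\[
\big|\,\mb P_\eta[X_\tau\in A]-\mb Q_x[Y_\tau\in A]\,\big|\;\le\;52\,\|\eps\|_3\;.
\]
\end{theorem}

\subsection{Tunneling}
Now let all the objects above, including $S=S_N$, depend on a parameter $N$, which we often omit. Fix a time scale $(\theta_N)$, a compact metric space $K$, maps $\pi_N:S_N\to K$ and a Feller process $\{\bb P_z:z\in K\}$. Locally compact spaces are covered by adding a point at infinity. Convergence of processes refers to the Skorohod topology.

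The three properties which define tunneling in \cite{bl1} take the following form.

\begin{enumerate}
\item[({\bf M1})] $\displaystyle\lim_{N\to\infty}\inf_{x\in S_N}\inf_{\eta\in\ms E^x}\mb P_\eta[T_{\xi_x}<T_{\breve{\ms E}^x}]=1$.
\item[({\bf M2})] If, along a subsequence, $\eta^N\in\ms E^{x_N}$ and $\pi_N(x_N)\to z$, then along it the law of $\{\pi_N(X_{t\theta_N}):t\ge0\}$ under $\mb P_{\eta^N}$ converges to $\bb P_z$.
\item[({\bf M3})] For all $t>0$, $\displaystyle\lim_{N\to\infty}\sup_{\eta\in\ms E}\mb E_\eta\Big[\int_0^t\mb 1\{\eta_{s\theta_N}\in\Delta\}\,ds\Big]=0$.
\end{enumerate}

To state the hypotheses, let
\[
d(\eta)=\sum_{\zeta\in\Delta}R(\eta,\zeta)\,\mb E_\zeta[T_{\ms E}]\;,\qquad d_x=\sum_{\eta\in\ms E^x}\mu(\eta)\,d(\eta)\;.
\]
Thus $d_x$ is the stationary probability that the chain is in $\Delta$ and that the last well it visited is $\ms E^x$. In particular $\sum_xd_x=\mu(\Delta)$.

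\begin{enumerate}
\item[({\bf H0*})] If, along a subsequence, $\pi_N(x_N)\to z$, then along it the law of $\{\pi_N(Y_{t\theta_N}):t\ge0\}$ under $\mb Q_{x_N}$ converges to $\bb P_z$.
\item[({\bf H1*})] $\displaystyle\lim_{N\to\infty}\sum_{x\in S_N}\Big(\frac{\Cap(\ms E^x,\breve{\ms E}^x)}{\Cap(\xi_x)}\Big)^3=0$.
\item[({\bf H2*})] $\displaystyle\lim_{N\to\infty}\sup_{x\in S_N}\Big\{\frac{d_x}{m(x)}+\frac{d_x}{\theta_N\,\Cap(\xi_x)}\Big\}=0$.
\end{enumerate}

\begin{theorem}
\label{t2}
Assume {\rm({\bf H1*})}. Then {\rm({\bf M1})} holds, and {\rm({\bf M2})} holds if and only if {\rm({\bf H0*})} does. If {\rm({\bf H2*})} is also satisfied, then {\rm({\bf M3})} holds.
\end{theorem}

\begin{remark}
\label{r1}
A set $S^0_N$ of wells may be left out of the supremum in {\rm({\bf H2*})}, provided that $\theta_Nc_x/m(x)$ is uniformly bounded on $S^0_N$ and that {\rm({\bf M3})} is known for the starting points in these wells.
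\end{remark}

Theorem 2.10 of \cite{bl1} and its nonreversible version in \cite{bl2} are the case in which $S_N=K$ is a fixed finite set and $S_N^0$ is the set of absorbing states of the limit. Indeed, convergence of the rescaled rates implies ({\bf H0*}), and ({\bf H1*}) says that each $\eps_x$ vanishes. At a non-absorbing state, the assumption $\mu(\Delta)/m(x)\to0$ made there implies that both terms in ({\bf H2*}) vanish.

Examples \ref{ex1} and \ref{ex2} show that Theorems \ref{t2} and \ref{t1} are optimal among statements in terms of the ratios $\eps_x$. A particular chain may of course tunnel without satisfying ({\bf H1*}), as already happens with two wells.

\subsection{Fixed times}
Let $D(f)=\frac12\sum_{\eta,\zeta}\mu(\eta)R(\eta,\zeta)[f(\zeta)-f(\eta)]^2$. The symmetric capacity $\Cap^s(\eta,\zeta)$ is the infimum of $D(f)$ over the bounded functions with $f(\eta)=1$ and $f(\zeta)=0$. Since $\Cap(\eta,\zeta)$ is the value of $D$ at the equilibrium potential, $\Cap^s\le\Cap$, with equality for reversible chains. Let
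\[
\delta\;=\;\sup_{x\in S}\ \sup_{\eta\in\ms E^x\setminus\{\xi_x\}}\frac{c_x}{\Cap^s(\eta,\xi_x)}\;,
\]
an empty supremum being $0$. Hence $\delta\ge\sup_x\eps_x$, with equality in the reversible case.

\begin{theorem}
\label{t3}
There is an absolute constant $C$ such that, if $S$ has $\kappa$ elements, then for all $t\ge0$, $x\in S$, $\eta\in\ms E^x$ and $A\subset S$,
\[
\big|\,\mb P_\eta[X_t\in A]-\mb Q_x[Y_t\in A]\,\big|\;\le\;C\,\delta\,\sqrt\kappa\;.
\]
\end{theorem}

By the Markov property, the joint laws at any $k$ times then differ by at most $Ck\delta\sqrt\kappa$. Example \ref{ex3} shows that $\sqrt\kappa$ is the correct order, and Example \ref{ex4} that $\delta$ cannot be replaced by $\max_x\eps_x$. We do not know whether $\delta\sqrt\kappa$ may be replaced by the $\ell^2$ norm of the individual symmetric ratios.

\section{Some examples}
\label{sec3}

The first three examples are reversible and come from one construction. Let $S$ be a union of finite layers $S_0,\dots,S_n$. Give each $x\in S_j$, $j<n$, a number $b_x\in(0,1]$ and two successors $x^+,x^-\in S_{j+1}$, so that the resulting graph is connected. Let $\ms E^x=\{\xi_x,\zeta_x\}$ for $x\notin S_n$, $\ms E^x=\{\xi_x\}$ for $x\in S_n$, and $\Delta=\varnothing$. For a large $M$ and $x\in S_j$, give weight $M^j$ to $\xi_x$ and weight $M^{j-1}$ to $\zeta_x$. For $j<n$, put conductance $M^j$ on the edges $\{\xi_x,\xi_{x^+}\}$ and $\{\zeta_x,\xi_{x^-}\}$, and conductance $M^j/b_x$ on $\{\xi_x,\zeta_x\}$. The jump rates are the conductances divided by the weights.

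Let $M\uparrow\infty$ with everything else fixed. Up to normalization, $c_x\sim2M^j$ and $\Cap(\xi_x)\ge M^j/b_x$, so that eventually $\eps_x\le3b_x$. The rates towards earlier layers vanish. The chain jumps from $\xi_x$ to $\zeta_x$ at rate $1/b_x$. It leaves $\zeta_x$ at once, and goes to $\xi_{x^-}$ with probability $b_x/(1+b_x)$. Hence, in the limit,
\begin{itemize}
\item the reduced chain jumps from $x$ to $x^+$ and to $x^-$ at rates $1$ and $1$;
\item the order process, started from a point $\xi_y$, is a Markov chain which makes these jumps at rates $1$ and $1/(1+b_x)$.
\end{itemize}
Both stop on $S_n$. Below, $M$ is always chosen last and large enough, and $c$ denotes positive absolute constants.

\begin{example}
\label{ex1}
For every $\beta\in(0,1]$ there is a sequence of reversible chains which satisfies {\rm({\bf H0*})}, {\rm({\bf H2*})}, $\|\eps\|_3\le3\beta$ and $\sum_x\eps_x^p\to0$ for all $p>3$, but not {\rm({\bf M2})}.
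\end{example}

For odd $N$ take $S_j=(\bb Z/N\bb Z)\times\{j\}$, $0\le j\le N^2$, with $(i,j)^\pm=(i\pm1,j+1)$ and $b_x=\beta/N$. There are $N^3$ wells with two points, each with $\eps_x\le3\beta/N$. Let $K=(\bb R/\bb Z)\times[0,1]$, $\pi_N(i,j)=(i/N,j/N^2)$ and $\theta_N=N^2/2$.

By Donsker's theorem ({\bf H0*}) holds. In the limit the first coordinate is a standard Brownian motion, the second increases at unit speed, and both stop when the second reaches $1$. For the order process the first coordinate acquires the drift
\[
\lim_{N\to\infty}\frac{\theta_N}N\Big(1-\frac1{1+\beta/N}\Big)\;=\;\frac\beta2\;,
\]
so ({\bf M2}) fails. \qed\medskip

The next example shows that the bound of Theorem \ref{t1} is attained whatever the sizes of the individual ratios.

\begin{example}
\label{ex2}
Let $e_1,\dots,e_k>0$ and $e_*=(\sum_ie_i^3)^{1/3}$. There is a reversible chain whose wells with more than one point carry distinct labels $i\le k$, with $\eps_i\le e_i$, and for which the left hand side in Theorem \ref{t1} is at least $c\min\{1,e_*\}$ for some $\gamma$, $\eta$, $A$.
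\end{example}

Let $\hat e=\min\{e_*,1/2\}$. If some $e_i\ge e_*/16$, take one well $x$ with two distinct successors and $b=\hat e/48$. The probabilities of ending at $x^+$ differ by $b/(4+2b)$, and we take $\gamma$ small.

Otherwise let $n_j$, $j\ge5$, be the number of indices with $2^{-j}\le e_i/e_*<2^{1-j}$, and let $l_j=\lfloor n_j2^{-j}\rfloor$. Since $1/8\le\sum_jn_j8^{-j}\le1$, the sum $\sum_jl_j4^{-j}$ lies in $[1/9,1]$. Consider the walk on $\bb R/\bb Z$ which starts at $0$ and, for $j=5,6,\dots$ in this order, makes $l_j$ steps $\pm2^{-j}$. Take as layers the sets of possible positions after each step, and put $b=b_j=\hat e\,2^{-j}/3$ where the next step has size $2^{-j}$. Such a layer has at most $2^j$ wells, so there are enough labels.

The final position $Z$ satisfies $\mb E[\sin2\pi Z]=0$ for the reduced chain. For the order process,
\[
\mb E[e^{2\pi iZ}]\;=\;\prod_j\Big(\cos(2\pi2^{-j})+i\,\frac{b_j}{2+b_j}\sin(2\pi2^{-j})\Big)^{l_j}.
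\]
By the bounds on $\sum_jl_j4^{-j}$, this product has modulus at least $c$ and argument in $[c\hat e,1]$. Hence $\mb E[\sin2\pi Z]\ge c\hat e$, and again we take $\gamma$ small. \qed

\begin{example}
\label{ex3}
For all $\kappa\ge2$ and $b\in(0,1]$ there is a reversible chain with $\kappa$ wells and $\delta\le3b$ for which the left hand side in Theorem \ref{t3} is at least $c\min\{1,b\sqrt\kappa\}$ for some $t$, $\eta$, $A$.
\end{example}

Take $\kappa$ layers of one well each, with $b_x=b$. At time $\kappa/4$ the two processes have Poisson laws, truncated at $\kappa-1$, with parameters $\kappa/2$ and $\kappa/2-\kappa b/(4+4b)$. It suffices to compare the probabilities of being at least $\kappa/2$. \qed

\begin{example}
\label{ex4}
There is a sequence of nonreversible chains with $\sqrt\kappa\,\|\eps\|_3\to0$ for which the left hand side in Theorem \ref{t3} does not vanish.
\end{example}

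Let one well be $\bb Z/n\bb Z$, with all holding rates equal to $nN$. The chain moves from $i$ to $i+1$, except that from $0$ it goes with probability $1/N$ to the origin of a second cycle $\bb Z/k\bb Z$, $k=\lfloor N^{3/2}\rfloor$. Each point of the second cycle is a well. On it the chain advances at rate $kN$, and from its origin it returns to the state $1$ of the first cycle at rate $1/n$.

The measure $\mu$ is uniform on the first well, of total mass $m$, say. The capacity between two of its points is $mN$, and its capacity to the other wells is $m$. Thus $\|\eps\|_3=1/N$ and the mean exit rate is $1$.

Start at the state $1$ and let $n\uparrow\infty$ first. The exit time becomes a multiple of $1/N$, which is the period of the second cycle. If the exit occurs before time $1$, the position at time $1$ is therefore within $O(\sqrt{kN})=o(k)$ of the origin. For the reduced chain the exit time is exponential, and the position divided by $k$ is asymptotically uniform. \qed

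\section{Estimates on the resolvent}
\label{sec4}

Fix $\gamma>0$ and assume throughout this section that $\|\eps\|_3\le1/50$. Write $\osc_xf$ for the oscillation of $f$ on $\ms E^x$ and $\bar f(x)$ for its mean under $\mu(\,\cdot\,|\ms E^x)$. Let $J(\eta,\zeta)=\mu(\eta)R^{\ms E}(\eta,\zeta)$ and $J(x,y)=m(x)r(x,y)$, both set to $0$ on the diagonal. These flows are summable, and $\sum_yJ(x,y)=\sum_yJ(y,x)=c_x$. By stationarity, for bounded $H:S\to\bb R$ and $f:\ms E\to\bb R$,
\begin{equation}
\label{sbp}
\sum_xH(x)\sum_{\eta\in\ms E^x}\mu(\eta)\,Lf(\eta)\;=\;\sum_{x\ne y}[H(y)-H(x)]\sum_{\zeta\in\ms E^y}\sum_{\eta\in\ms E^x}J(\zeta,\eta)f(\eta)\;.
\end{equation}

\subsection{One well}
Fix $x\in S$ and let $\sigma$ be the time at which the trace leaves $\ms E^x$. For a $\mu$-integrable function $k$ on $\ms E^x$, write $\mu(k)=\sum_{\eta\in\ms E^x}\mu(\eta)k(\eta)$ and
\[
\mc Gk(\eta)=\mb E_\eta\Big[\int_0^\sigma e^{-\gamma s}k(\eta_s^{\ms E})\,ds\Big]\;,\qquad\psi(\eta)=1-\mb E_\eta[e^{-\gamma\sigma}]\;.
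\]

\begin{lemma}
\label{l1}
We have $\osc_x\mc Gk\le(2\eps_x/c_x)\,\mu(|k|)$. The number $\mu(k)/[\gamma m(x)+c_x]$ lies between the infimum and the supremum of $\mc Gk$ on $\ms E^x$. Moreover, on $\ms E^x$,
\begin{equation}
\label{psi}
\psi\;\ge\;(1-4\eps_x)\,\frac{\gamma m(x)}{\gamma m(x)+c_x}\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mc Gk(\eta)=\sum_\zeta\mf g(\eta,\zeta)\mu(\zeta)k(\zeta)$. The sum converges because $\mf g(\eta,\zeta)\le1/[\gamma\mu(\eta)]$ by stationarity. For $\eta\ne\zeta$, the strong Markov property at $T_\zeta$ and at $T_\eta$, together with Lemma \ref{l6}, gives
\[
\mf g(\eta,\zeta)\;\le\;\mf g(\zeta,\zeta)\;\le\;\frac1{\Cap(\zeta,\eta)}+\mf g(\eta,\zeta)\;\le\;\frac{2\eps_x}{c_x}+\mf g(\eta,\zeta)\;.
\]
This proves the first claim.

The function $f=\mc Gk$, extended by $0$, is thus bounded, and it solves $(\gamma-L)f=k$ on $\ms E^x$. By \eqref{sbp} with $H=\mb 1\{x\}$,
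\[
\sum_{\eta\in\ms E^x}\Big\{\gamma\mu(\eta)+\sum_{\zeta\in\breve{\ms E}^x}J(\zeta,\eta)\Big\}f(\eta)\;=\;\mu(k)\;.
\]
The weights add up to $\gamma m(x)+c_x$, which gives the second claim.

Finally, $\psi=\gamma\,\mc G1=1-\mc GR^x$, where $R^x(\eta)$ is the rate at which the trace jumps from $\eta$ to $\breve{\ms E}^x$. Since $\mu(R^x)=c_x$,
\[
\osc_x\psi\;\le\;\frac{2\eps_x}{c_x}\min\{\gamma m(x),c_x\}\;\le\;\frac{4\eps_x\gamma m(x)}{\gamma m(x)+c_x}\;,
\]
and \eqref{psi} follows from the second claim.
\end{proof}

\subsection{The Green function of the reduced chain}
Fix $o\in S$ and let
\[
G(x)\;=\;\frac1{m(x)}\int_0^\infty e^{-\gamma t}\,\mb Q_o[Y_t=x]\,dt\;.
\]
Then $0<G\le1/[\gamma m(o)]$ and $\gamma\sum_xm(x)G(x)=1$. The forward equation reads
\begin{equation}
\label{fwd}
\gamma m(x)G(x)+\sum_yJ(y,x)[G(x)-G(y)]\;=\;\mb 1\{x=o\}\;.
\end{equation}
Let $F_x=\sum_yJ(y,x)[G(x)-G(y)]_+$. Since $|s|=2s_+-s$, \eqref{fwd} yields
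\begin{equation}
\label{absG}
\sum_yJ(y,x)\,|G(x)-G(y)|\;\le\;2F_x+\gamma m(x)G(x)\;.
\end{equation}
For $a\ge0$, let $G_a=\min\{G,a\}$ and
\[
w_a(x)\;=\;\gamma m(x)G_a(x)+\sum_yJ(y,x)[G_a(x)-G_a(y)]\;.
\]

\begin{lemma}
\label{l2}
For all $x\in S$ and $a\ge0$,
\[
w_a(x)\ge0\;,\qquad F_x\le\min\{1,c_xG(x)\}\;,\qquad\int_0^{G(x)}w_a(x)\,da\;\ge\;\frac{F_x^2}{2c_x}\;.
\]
\end{lemma}

\begin{proof}
If $a\ge G(x)$, then $w_a(x)$ is at least the left hand side of \eqref{fwd}. If $a\le G(x)$, then
\[
w_a(x)\;\ge\;\sum_yJ(y,x)[a-G(y)]_+\;.
\]
Hence $w_a\ge0$. As $\sum_xw_a(x)=\gamma\sum_xm(x)G_a(x)\le1$, the choice $a=G(x)$ shows that $F_x\le1$. The bound $F_x\le c_xG(x)$ is clear. The integral is at least $\frac12\sum_yJ(y,x)[G(x)-G(y)]_+^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Second moment and spread}
Fix $g:S\to[0,1]$ and let $u(\eta)=\mb E_\eta[g(X_\tau)]$, so that $0\le u\le1$ and $Lu=\gamma(u-g\circ\Psi)$. Set
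\begin{equation}
\label{defv}
\omega_x=\osc_xu\;,\qquad v_x=\frac1{c_x}\sum_{\eta\in\ms E^x}\sum_{\zeta\in\breve{\ms E}^x}J(\eta,\zeta)\,|u(\zeta)-u(\eta)|\;.
\end{equation}

\begin{lemma}
\label{l3}
We have $\omega_x\le2\eps_x$ and $\omega_x\le4\eps_x\{v_x+\gamma m(x)/c_x\}$.
\end{lemma}

\begin{proof}
By the strong Markov property at $\sigma$, for every constant $b$ we have $u-b=\mc Gk$ on $\ms E^x$, where
\[
k(\eta)\;=\;\sum_{\zeta\in\breve{\ms E}^x}R^{\ms E}(\eta,\zeta)[u(\zeta)-b]+\gamma[g(x)-b]\;.
\]
Apply Lemma \ref{l1}. The choice $b=g(x)$ gives the first bound. The choice $b=\bar u(x)$ gives $\omega_x\le2\eps_x\{v_x+\omega_x+\gamma m(x)/c_x\}$, and hence the second.
\end{proof}

For $\varphi:[0,1]\to\bb R$ and bounded $H:S\to\bb R$, define
\begin{align*}
A_x(\varphi)&=\sum_{\eta\in\ms E^x}\mu(\eta)\big\{L(\varphi\circ u)(\eta)+\gamma[\varphi(g(x))-\varphi(u(\eta))]\big\}\;,\\
B_x(\varphi)&=m(x)\big\{\bar L(\varphi\circ\bar u)(x)+\gamma[\varphi(g(x))-\varphi(\bar u(x))]\big\}\;,\\
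\mf e(H)&=\sum_x\omega_x\sum_yJ(y,x)\,|H(y)-H(x)|\;.
\end{align*}
Write $\mf e=\mf e(G)$, which is finite.

\begin{lemma}
\label{l4}
If $\varphi$ is convex and $1$-Lipschitz, and $H\ge0$ is bounded, then $A_x(\varphi)\ge0$ for all $x$, and
\[
\sum_xH(x)A_x(\varphi)\;\le\;\sum_xH(x)B_x(\varphi)+\mf e(H)\;.
\]
\end{lemma}

\begin{proof}
Replacing $\varphi$ by a supporting line at $u(\eta)$ can only decrease the term of $A_x(\varphi)$ indexed by $\eta$. After the replacement the term vanishes, by the equation for $u$.

For the second claim, apply \eqref{sbp} to $f=\varphi\circ u-\varphi\circ\bar u\circ\Psi$, which is bounded in absolute value by $\omega_x$ on $\ms E^x$. This shows that the terms containing the generators differ by at most $\mf e(H)$. The terms containing $\gamma$ are ordered by Jensen's inequality.
\end{proof}

The next proposition is the main step of the article.

\begin{proposition}
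\label{p1}
We have
\begin{gather}
\Big|\,\bar u(o)-\gamma\sum_xm(x)G(x)g(x)\Big|\;\le\;\mf e\;,\label{e1}\\
\sum_xF_x\,v_x^2\;\le\;1+2\mf e\;,\label{e2}\\
\sum_xF_x^2\,v_x\;\le\;1+4\mf e\;.\label{e3}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{fwd},
\[
\sum_xG(x)B_x(\varphi)\;=\;\gamma\sum_xm(x)G(x)\varphi(g(x))-\varphi(\bar u(o))\;.
\]
Lemma \ref{l4} with $H=G$ and $\varphi(s)=\pm s$ gives \eqref{e1}. For $\varphi(s)=s^2/2$, the equation for $u$ and the Cauchy--Schwarz inequality give
\[
2A_x(\varphi)\;\ge\;\sum_{\eta\in\ms E^x}\sum_{\zeta\in\ms E}J(\eta,\zeta)[u(\zeta)-u(\eta)]^2\;\ge\;c_xv_x^2\;.
\]
Since $F_x\le c_xG(x)$, the same lemma yields \eqref{e2}.

To prove \eqref{e3}, consider the measures on $[0,1]$
\[
\nu_a\;=\;\sum_xw_a(x)\,\delta_{\bar u(x)}+\gamma\sum_xm(x)[G(x)-a]_+\,\delta_{g(x)}\;,\qquad a\ge0\;,
\]
where $\delta_s$ is the Dirac mass at $s$. They are nonnegative by Lemma \ref{l2}, and a summation by parts gives
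\begin{equation}
\label{nua}
\int\varphi\,d\nu_a\;=\;\gamma\sum_xm(x)G(x)\varphi(g(x))-\sum_xG_a(x)B_x(\varphi)\;.
\end{equation}
Taking $\varphi=1$, we see that they are probability measures. The spread
\[
W(a)\;=\;\iint|s-b|\,\nu_a(ds)\,\nu_a(db)
\]
therefore takes values in $[0,1/2]$.

The $B_x$ are signed measures whose total variations are summable. By \eqref{nua}, $a\mapsto\nu_a$ is Lipschitz in total variation. Outside the countable range of $G$ its derivative is $-\sum_{x:G(x)>a}B_x$. Let $\varphi_b(s)=|s-b|$. Then $W$ is Lipschitz and constant for large $a$, and almost everywhere
\[
-\frac12W'(a)\;=\;\int\nu_a(db)\sum_{x:G(x)>a}B_x(\varphi_b)\;.
\]
Apply Lemma \ref{l4} with $H=\mb 1\{G>a\}$ and integrate in $a$. As $\int_0^\infty\mf e(\mb 1\{G>a\})\,da=\mf e$, we obtain
\[
\sum_x\int_0^{G(x)}da\int\nu_a(db)\,A_x(\varphi_b)\;\le\;\frac14+\mf e\;.
\]
The integrand is nonnegative. In the term indexed by $x$, keep only the mass $w_a(x)$ at $b=\bar u(x)$. By Lemma \ref{l2},
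\begin{equation}
\label{diag}
\sum_x\frac{F_x^2}{c_x}\,A_x(\varphi_{\bar u(x)})\;\le\;\frac12+2\mf e\;.
\end{equation}

By \eqref{sbp} with $H=\mb 1\{x\}$,
\begin{align*}
A_x(\varphi_{\bar u(x)})\;&\ge\;\sum_{\eta\in\ms E^x}\sum_{\zeta\in\breve{\ms E}^x}\big\{J(\eta,\zeta)|u(\zeta)-\bar u(x)|-J(\zeta,\eta)\,\omega_x\big\}-\gamma m(x)\omega_x\\
&\ge\;c_xv_x-[2c_x+\gamma m(x)]\,\omega_x\;.
\end{align*}
Since $F_x\le1$, we have $\sum_xF_x^2\omega_x\le\mf e$. Since $F_x^2/c_x\le G(x)$, we have $\sum_x\gamma m(x)\omega_xF_x^2/c_x\le\sup_x\omega_x\le1/2$. Inserting these bounds in \eqref{diag} proves \eqref{e3}.
\end{proof}

\section{Proof of the main theorems}
\label{sec5}

\subsection*{Proof of Theorem \ref{t1}}
We may assume that $\|\eps\|_3\le1/50$. Call $o$ the initial well and take $g=\mb 1\{A\}$. By \eqref{absG}, Lemma \ref{l3} and the bound $F_x\le c_xG(x)$,
\[
\mf e\;\le\;\sum_x\omega_x\,[2F_x+\gamma m(x)G(x)]\;\le\;8\sum_x\eps_xF_xv_x+10\sup_x\eps_x\;.
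\]
By H\"older's inequality, \eqref{e2} and \eqref{e3},
\[
\sum_x\eps_xF_xv_x\;=\;\sum_x\eps_x\,(F_xv_x^2)^{1/3}(F_x^2v_x)^{1/3}\;\le\;\|\eps\|_3\,(1+4\mf e)\;.
\]
Hence $\mf e\le18\|\eps\|_3+(32/50)\,\mf e$, that is, $\mf e\le50\|\eps\|_3$. The sum in \eqref{e1} equals $\mb Q_o[Y_\tau\in A]$, and $|u-\bar u(o)|\le2\eps_o$ on $\ms E^o$. The theorem follows. \qed

\subsection*{Proof of Theorem \ref{t2} and of Remark \ref{r1}}
Take $N$ so large that $\|\eps\|_3\le1/50$. From any starting point, the mean time spent at $\zeta\in\ms E^x$ before $T_{\xi_x}$ is at most $\mu(\zeta)/\Cap(\xi_x)$, by Lemma \ref{l6}. The mean number of jumps of the trace from $\ms E^x$ to $\breve{\ms E}^x$ before it visits $\xi_x$ is thus at most $\mu(R^x)/\Cap(\xi_x)=\eps_x$. This proves ({\bf M1}).

Let $\gamma=1/\theta_N$, and let $U$ be the resolvent at $1$ of the Feller process. By Lemma \ref{l7}, property ({\bf M2}) is equivalent to
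\[
\lim_{N\to\infty}\sup_{\eta\in\ms E}\big|\,\mb E_\eta[f(\pi_N(X_\tau))]-Uf(\pi_N(\Psi(\eta)))\,\big|=0\quad\text{for all }f\in C(K)\;.
\]
Condition ({\bf H0*}) is equivalent to the same statement for $Y$. By Theorem \ref{t1}, the two statements are equivalent.

We turn to ({\bf M3}). For $\eta\in\ms E^x$ and $T=T_{\breve{\ms E}^x}$, let
\[
\phi(\eta)=\gamma\,\mb E_\eta\Big[\int_0^Te^{-\gamma s}\mb 1\{\eta_s\in\Delta\}\,ds\Big]\;,\qquad\hat\psi(\eta)=1-\mb E_\eta[e^{-\gamma T}]\;.
\]
The clock of the trace is slower than the original one, so $\hat\psi\ge\psi$. For the same reason, discounting each excursion in $\Delta$ at the trace time at which it begins gives $\phi\le\gamma\,\mc Gd$. By Lemma \ref{l1},
\[
\frac{\phi}{\hat\psi}\;\le\;\gamma d_x\Big\{\frac1{\gamma m(x)+c_x}+\frac{2\eps_x}{c_x}\Big\}\frac{2[\gamma m(x)+c_x]}{\gamma m(x)}\;\le\;\frac{3d_x}{m(x)}+\frac{4d_x}{\theta_N\Cap(\xi_x)}\;.
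\]
On the wells exempted in Remark \ref{r1}, $\phi$ vanishes uniformly by assumption, and $\hat\psi$ is bounded below by \eqref{psi}. In all cases $\phi\le\beta_N\hat\psi$ on $\ms E$, with $\beta_N\to0$.

Let $0=T_0<T_1<\cdots$ be the successive times at which the chain enters a well different from the last one visited. By the strong Markov property, for $\eta\in\ms E$,
\begin{align*}
\gamma\,\mb E_\eta\Big[\int_0^\infty e^{-\gamma s}\mb 1\{\eta_s\in\Delta\}\,ds\Big]&=\sum_{n\ge0}\mb E_\eta\big[e^{-\gamma T_n}\phi(\eta_{T_n})\big]\\
&\le\beta_N\sum_{n\ge0}\mb E_\eta\big[e^{-\gamma T_n}-e^{-\gamma T_{n+1}}\big]\;=\;\beta_N\;.
\end{align*}
The expectation in ({\bf M3}) is therefore at most $e^t\beta_N$. \qed

\subsection*{Proof of Theorem \ref{t3}}
The letter $C$ denotes absolute constants. If $\delta=0$, all wells are points and $X$ has the law of $Y$. We may thus assume that $\delta\sqrt\kappa$ is positive and smaller than a suitable absolute constant. Section \ref{sec4} then applies, since $\|\eps\|_3\le\delta\kappa^{1/3}$.

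Let $D_x$ be the Dirichlet form, with respect to $\mu$, of the trace on $\ms E^x$, and let
\[
D_x^\circ(f)\;=\;\frac12\sum_{\eta,\zeta\in\ms E^x}J(\eta,\zeta)[f(\zeta)-f(\eta)]^2\;.
\]
For a bounded function $f$ on $\ms E^x$, $D_x(f)$ is the value of $D$ at the harmonic extension of $f$ to $E$. Moreover, $D_x(f)\le D_x^\circ(f)+c_x(\osc_xf)^2/2$. Both facts follow from the formula for the rates of a trace \cite[Corollary 6.2]{bl1}. Hence, by the definition of $\delta$,
\begin{equation}
\label{res}
c_x(\osc_xf)^2\le4\delta\,D_x(f)\;,\qquad c_x(\osc_xf)^2\le8\delta\,D^\circ_x(f)\;.
\end{equation}
Let $P_t$ and $\bar P_t$ be the semigroups generated by $L$ and $\bar L$.

\begin{lemma}
\label{l5}
For all $g:S\to[0,1]$, $x\in S$ and $t\ge0$, $\osc_xP_t(g\circ\Psi)\le132\,\delta$.
\end{lemma}

\begin{proof}
We use Nash's argument. Start the trace on $\ms E^x$ from a point, and let $p_s$ be its density with respect to $\mu$ at time $s$. Put $n(s)=\mu([p_s-1/m(x)]^2)$. Since $n(s)=\mu(p_s[p_s-1/m(x)])\le\osc_xp_s$, \eqref{res} gives
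\[
n'(s)\;=\;-2D_x(p_s)\;\le\;-\frac{c_x}{2\delta}\,n(s)^2\;.
\]
At time $t_0=8\delta m(x)/c_x$ we thus have $n(t_0)\le1/[4m(x)]$. The laws at time $t_0$ from any two starting points are then within $1/2$ in total variation.

The traces on $\ms E^x$ and on $\ms E$ agree before $\sigma$. By \eqref{psi} with $\gamma=1/t_0$,
\[
\mb P_\eta[\sigma\le t_0]\;\le\;e\,[1-\psi(\eta)]\;\le\;12e\,\delta\;\le\;33\,\delta\;.
\]
So the oscillation at time $t$ is at most $66\delta$ if $t\le t_0$. For larger $t$ it is at most $66\delta$ plus half the oscillation at time $t-t_0$. The lemma follows by induction.
\end{proof}

Define stochastic matrices $V_t$ on $S$ by $V_tg=\overline{P_t(g\circ\Psi)}$. Set $Z_t=V_t-\bar P_t$ and $\bar U_h=(1-h\bar L)^{-1}$, and let $\|\cdot\|$ be the operator norm on $\ell^\infty(S)$. Let $C_1\ge1$ be the constant of Lemma \ref{l8}. We first treat a smoothed initial distribution.

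\begin{lemma}
\label{l5b}
If $T>0$ and $h=T/(8C_1\kappa^4)$, then $\|\bar U_hZ_T\|\le C\delta\sqrt\kappa$.
\end{lemma}

\begin{proof}
Fix $o\in S$ and $g:S\to[0,1]$. For $t\in[0,T]$, let $u_t=P_{T-t}(g\circ\Psi)$ and $\rho_t(x)=(\bar U_h\bar P_t)(o,x)/m(x)$. Define $\omega_x$ and $v_x$, now functions of time, by \eqref{defv}, and let
\[
\mf e\;=\;\int_0^T\sum_x\omega_x\sum_yJ(y,x)\,|\rho_t(y)-\rho_t(x)|\,dt\;.
\]
Take $f_t=u_t$ or $f_t=u_t^2/2$. The derivative of $\sum_xm(x)\rho_t(x)\bar f_t(x)$ is
\[
\sum_x\rho_t(x)\sum_{\eta\in\ms E^x}\mu(\eta)\big\{(\partial_t+L)f_t-L(f_t-\bar f_t\circ\Psi)\big\}(\eta)\;.
\]
Integrating in time and using \eqref{sbp}, we obtain
\begin{equation}
\label{par1}
|\bar U_hZ_Tg(o)|\le\mf e\;,\qquad\int_0^T\sum_xc_x\rho_t(x)\,v_x^2\,dt\le1+2\mf e\;.
\end{equation}

We next estimate the oscillations. Fix $x$, and let $f=u_t-\bar u_t(x)$ and $n(t)=\sum_{\eta\in\ms E^x}\mu(\eta)f(\eta)^2$. Then
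\[
n'\;=\;-2\sum_{\eta\in\ms E^x}\sum_{\zeta\in\ms E}J(\eta,\zeta)f(\eta)[f(\zeta)-f(\eta)]\;.
\]
The terms with $\zeta\notin\ms E^x$ contribute at least $-2c_x\omega_xv_x$. The others add up to
\[
2D_x^\circ(f)+\sum_{\eta,\zeta\in\ms E^x}J(\eta,\zeta)[f(\eta)^2-f(\zeta)^2]\;,
\]
and by stationarity the last sum is at least $-c_x\omega_x^2$. We also have $\rho_t'(x)\ge-c_x\rho_t(x)/m(x)$ and $n\le m(x)\omega_x^2$. By \eqref{res}, for $\delta\le1/16$,
\[
[\rho_t(x)\,n(t)]'\;\ge\;c_x\rho_t(x)\Big\{\frac{\omega_x^2}{8\delta}-2\omega_xv_x\Big\}\;.
\]
Since $n(T)=0$, the integral of the right hand side over $[0,T]$ is nonpositive. The Cauchy--Schwarz inequality and \eqref{par1} give
\begin{equation}
\label{par2}
\int_0^T\sum_xc_x\rho_t(x)\,\omega_x^2\,dt\;\le\;256\,\delta^2(1+2\mf e)\;.
\end{equation}

To estimate the gradient of $\rho_t$, we compare it with the Green function $G$ of Section \ref{sec4}, taken with $\gamma=1/T$. Let $q_t=\rho_t/G$. Clearly $q_0\le1/h$. By the resolvent identity, $\bar U_h\bar U_T=(T\bar U_T-h\bar U_h)/(T-h)\le2\bar U_T$ entrywise. Hence
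\begin{equation}
\label{par3}
\int_0^Tq_t(x)\,dt\;\le\;2e\qquad\text{for every }x\in S\;.
\end{equation}
Let
\[
i_x\;=\;\sum_yJ(y,x)G(y)\big[\sqrt{q_t(y)}-\sqrt{q_t(x)}\,\big]^2\;.
\]
The relative entropy $\mc H(t)=\sum_xm(x)\rho_t(x)\log[Tq_t(x)]$ is nonnegative, and $\mc H(0)\le\log(T/h)$. By \eqref{fwd}, $\sum_yJ(y,x)G(y)\le[c_x+\gamma m(x)]G(x)$. Together with $\log s\le2(\sqrt s-1)$, this gives
\begin{align*}
\mc H'\;&=\;\sum_{x,y}J(y,x)\rho_t(y)\log\frac{q_t(x)}{q_t(y)}\\
&\le\;-\sum_xi_x+\sum_{x,y}J(y,x)G(y)[q_t(x)-q_t(y)]\;\le\;-\sum_xi_x+\gamma\;.
\end{align*}
Therefore
\begin{equation}
\label{par4}
\int_0^T\sum_xi_x\,dt\;\le\;1+\log(T/h)\;\le\;C\sqrt\kappa\;.
\end{equation}

Omitting $t$, write $\rho(y)-\rho(x)=G(y)[q(y)-q(x)]+q(x)[G(y)-G(x)]$. For the first term use $|s-b|\le2\sqrt b\,|\sqrt s-\sqrt b|+(\sqrt s-\sqrt b)^2$ and the Cauchy--Schwarz inequality. For the second use \eqref{absG} and the bound $F_x\le\sqrt{c_xG(x)}$, which follows from Lemma \ref{l2}. We get
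\[
\sum_yJ(y,x)|\rho(y)-\rho(x)|\;\le\;2\sqrt{c_x\rho(x)}\,\big\{\sqrt{i_x}+\sqrt{q(x)}\big\}+2i_x+2\gamma m(x)\rho(x)\;.
\]
Multiply by $\omega_x$, sum over $x$ and integrate in time. The first term is estimated by the Cauchy--Schwarz inequality and \eqref{par2}--\eqref{par4}. The other two are estimated by Lemma \ref{l5} and \eqref{par4}. The result is $\mf e\le C\delta\sqrt\kappa\,(1+\mf e)$. As $\delta\sqrt\kappa$ is small, the lemma follows from \eqref{par1}.
\end{proof}

It remains to remove the smoothing. Fix $t>0$, let $h=t/(8C_1\kappa^4)$, and put $U_h=h^{-1}\int_0^\infty e^{-s/h}V_s\,ds$. By Lemma \ref{l5},
\begin{equation}
\label{semi}
\|V_{s+s'}-V_sV_{s'}\|\;\le\;C\delta\qquad\text{for all }s,s'\ge0\;.
\end{equation}
In particular $\|V_tU_h-U_hV_t\|\le C\delta$. By Theorem \ref{t1}, $\|U_h-\bar U_h\|\le C\delta\kappa^{1/3}$. Since $\bar U_h$ commutes with $\bar P_t$, it follows that $\|Z_t\bar U_h-\bar U_hZ_t\|\le C\delta\kappa^{1/3}$. By Lemma \ref{l5b}, both $\bar U_hZ_t$ and $Z_t\bar U_h$ have norm at most $C\delta\sqrt\kappa$.

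By Lemma \ref{l8}, $\|\bar P_t-\bar U_h\bar P_t\|\le h\|\bar L\bar P_t\|\le1/8$. Thus $Z_t\bar P_t$ and $\bar P_tZ_t$ have norm at most $\|Z_t\|/8+C\delta\sqrt\kappa$. By \eqref{semi}, $Z_{2t}$ differs from $Z_t\bar P_t+\bar P_tZ_t+Z_t^2$ by at most $C\delta$. Hence, for an absolute constant $C_2$,
\[
\|Z_{2t}\|\;\le\;\tfrac14\|Z_t\|+\|Z_t\|^2+C_2\,\delta\sqrt\kappa\;.
\]
If $2C_2\delta\sqrt\kappa\le1/4$, the bound $\|Z_t\|\le2C_2\delta\sqrt\kappa$ passes from $t$ to $2t$. It holds for small $t$, because $Z_t\to0$ as $t\downarrow0$, and so it holds for all $t$. Finally, Lemma \ref{l5} allows us to replace the average over the initial well by any starting point in it. \qed

\section{Continuous time Markov chains}
\label{sec6}

The first fact is the classical commute time identity; see \cite[Chapter 2]{af}.

\begin{lemma}
\label{l6}
For $\eta\ne\zeta$, the mean time which the chain started at $\zeta$ spends at $\zeta$ before $T_\eta$ is $\mu(\zeta)/\Cap(\zeta,\eta)$. If both points belong to $\ms E^x$, then $1/\Cap(\zeta,\eta)\le2/\Cap(\xi_x)$.
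\end{lemma}

\begin{proof}
The time in question is exponential with rate $\lambda(\zeta)\mb P_\zeta[T_\eta<T_\zeta^+]$. It is also the time spent at $\zeta$ during a cycle from $\zeta$ to $\eta$ and back. By the ergodic theorem its mean is $\mu(\zeta)$ times the mean length of the cycle. Hence $1/\Cap(\zeta,\eta)=\mb E_\zeta[T_\eta]+\mb E_\eta[T_\zeta]$, which is symmetric and satisfies the triangle inequality.
\end{proof}

The second is a form of the Trotter--Kato theorem. Let $P_t$ now denote the semigroup of the Feller process on $K$, and $U=\int_0^\infty e^{-t}P_t\,dt$. Consider non-explosive Markov chains $\zeta^N_t$ on countable sets $\Omega_N$, with corresponding operators $P^N_t$ and $U^N$, and maps $p_N:\Omega_N\to K$. Write $\Pi f=f\circ p_N$.

\begin{lemma}
\label{l7}
The following are equivalent.
\begin{enumerate}
\item[(i)] Along every subsequence, and for all starting points such that $p_N(\zeta^N_0)\to z$, the law of $\{p_N(\zeta^N_t):t\ge0\}$ converges to $\bb P_z$.
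\item[(ii)] $\|U^N\Pi f-\Pi Uf\|_\infty\to0$ for every $f\in C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\int_0^\infty e^{-t}f(z_t)\,dt$ is bounded and continuous on the Skorohod space. As $K$ is compact and $Uf$ is continuous, (i) implies (ii).

Conversely, for $f\in C(K)$, differentiating $P^N_sU^N\Pi UP_{t-s}f$ in $s$ gives
\[
P^N_tU^N\Pi Uf-U^N\Pi UP_tf\;=\;\int_0^tP_s^N(U^N\Pi-\Pi U)P_{t-s}f\,ds\;.
\]
Hence (ii) implies that $\|P_t^N\Pi f-\Pi P_tf\|_\infty\to0$ for $f$ in the range of $U^2$, and by density for all $f\in C(K)$. By \cite[Chapter 4, Theorem 2.11]{ek}, this convergence to a Feller semigroup, for all $t$ and $f$, together with the convergence of the initial laws, implies convergence in the Skorohod topology.
\end{proof}

The last is a crude bound, which entered the proof of Theorem \ref{t3} only through its logarithm. The pigeonhole step goes back to the work of Dmitriev and Dynkin \cite{dd} on the eigenvalues of stochastic matrices.

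\begin{lemma}
\label{l8}
There is an absolute constant $C_1$ such that every Markov generator $\bar L$ on $\kappa\ge2$ states satisfies $\|\bar Le^{t\bar L}\|\le C_1\kappa^4/t$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\beta\ne0$ be real, let $f$ be a complex function with $\|f\|_\infty=f(x)=1$, and let $k=(i\beta-\bar L)f$. Differentiation in $s$ shows that
\[
\operatorname{Re}\,e^{-i\beta s}(e^{s\bar L}f)(x)\;\ge\;1-s\|k\|_\infty\;.
\]
Since $f$ takes at most $\kappa$ values, there is $s\in[0,2\pi/|\beta|]$ such that $\operatorname{Re}\,e^{-i\beta s}f(y)\le\cos(\pi/\kappa)\le1-2/\kappa^2$ for all $y$. Therefore $\|(i\beta-\bar L)^{-1}\|\le\pi\kappa^2/|\beta|$.

Let $\alpha=1/(2\pi\kappa^2)$. By the Neumann series, $\|(z-\bar L)^{-1}\|\le1/(\alpha|\beta|)$ whenever $|z-i\beta|\le\alpha|\beta|$. The nonzero eigenvalues thus lie to the left of the contour $\Gamma=\{i\beta-\alpha|\beta|:\beta\in\bb R\}$, and $z(z-\bar L)^{-1}$ has no pole at $0$. By Cauchy's formula,
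\[
\bar Le^{t\bar L}\;=\;\frac1{2\pi i}\int_\Gamma e^{tz}\,z\,(z-\bar L)^{-1}\,dz\;,
\]
and the norm of the right hand side is at most $C/(\alpha^2t)$.
\end{proof}

\end{document}
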